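# Gluing anti-self-dual metrics by superposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Kovalev–Singer gluing theorems for anti-self-dual metrics, both for orbifold connected sums and for cylindrical ends with arbitrary cross-section. We add the deviations of the two metrics from the cylinder along the whole neck. Their interaction is exponentially small, so gluing becomes a small perturbation of one fixed equation on the unglued space. The proof uses no gauge fixing, no index theory, no computation of indicial roots, and no estimate for an inverse on the glued space.

## 1. Introduction

### The theorems

Orbifolds are oriented and four-dimensional, have isolated singularities, and may be disconnected. A metric $g$ is *anti-self-dual* (ASD) if $W^+(g)=0$. We regard $W^+$ as a $(3,1)$-tensor, so that it is conformally invariant. Let $D_g$ be the linearization of $W^+$ at an ASD metric $g$, acting on symmetric 2-tensors. On a compact orbifold, the obstruction space $H^2_{[g]}$ is the cokernel of $D_g$ on smooth sections.

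A *CE orbifold* (one with cylindrical ends) is $X=X^-\cup(N\times[0,\infty))$, where $X^-$ is compact with smooth boundary $N$. It carries a metric $g$ such that, for some $\eta>0$ and every $k\ge0$,
$$|\nabla^k(g-g_0)|=O(e^{-\eta t}),\qquad g_0=dt^2+g_N .$$

Call an ASD CE orbifold *unobstructed* if there is $\varepsilon>0$ such that, for smooth $Z$,
$$D_g^*Z=0\ \text{ and }\ |\nabla^kZ|=O(e^{\varepsilon t})\text{ for all }k\quad\Longrightarrow\quad Z=0. \tag{U}$$
The space $H^2_g$ of [KS1, §2] is the kernel of $D^*_g$ in a Sobolev space with weight $e^{-\delta t}$, for a small $\delta>0$. It contains every $Z$ as in (U) when $\varepsilon<\delta$, so the hypothesis $H^2_g=0$ implies (U). For compact $X$, (U) is equivalent to $H^2_{[g]}=0$ by Hodge theory.

Let $Y$ be a union of components of $N$, and let $\iota$ be an orientation-reversing isometric involution of $Y$ without fixed points. For $l\ge2$, the map
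$$\sigma(y,t)=(\iota y,\,2l-t)$$
is an orientation-preserving isometry of $(Y\times[0,2l],g_0)$. Put $\Omega=X\setminus(Y\times[l+1,\infty))$. The glued orbifold $X(l)$ is obtained from $\Omega$ by identifying points of the *overlap* $Y\times(l-1,l+1)$ under $\sigma$.

**Theorem 1.** *Let $(X,g)$ be an unobstructed ASD CE orbifold. For all sufficiently large $l$, the orbifold $X(l)$ carries a smooth ASD metric $g_l$. This metric is CE on any remaining ends and is unobstructed.*

Take $X=X_1\sqcup X_2$ and $Y=Y_1\sqcup Y_2$, with $\iota$ exchanging $Y_1$ and $Y_2$. Then $X(l)=X_1^-\cup(Y_1\times[-l,l])\cup X_2^-$, and we obtain Theorem 2 of [KS1]. The formulation with an involution also covers simultaneous gluings and self-gluings.

Two orbifold points are *complementary* if their isotropy groups in $SO(4)$ are conjugate by an orientation-reversing element of $O(4)$. The next result is Theorem 1 of [KS1], together with Remark (iii) following it.

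**Theorem 2.** *For $i=1,2$, let $\overline X_i$ be a compact orbifold with an ASD conformal structure $c_i$ such that $H^2_{c_i}=0$. If $x_i\in\overline X_i$ are complementary, then $(\overline X_1,x_1)\,\sharp\,(\overline X_2,x_2)$ carries smooth ASD orbifold metrics, again with $H^2=0$.*

### Previous proofs

Donaldson and Friedman [DF] proved the connected sum theorem for manifolds by deforming singular twistor spaces. LeBrun and Singer [LS] extended their method to $\mathbb Z_2$ singularities, and Zhou to cyclic ones (see [KS2, §1]). Floer [F] introduced the analytic approach through cylindrical ends, for sums of projective planes.

The general theorems are due to Kovalev and Singer. The argument in [KS1] uses:

- a gauge-fixed elliptic operator of mixed order;
- a third model problem, on $Y\times\mathbb R$;
- an index formula obtained by pseudodifferential excision;
- an estimate on $X(l)$, uniform in $l$, on a specially constructed subspace;
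- a comparison of the compact and cylindrical cohomology groups.

The detailed account [KS2] rests on a general analysis of kernels and cokernels on manifolds with long necks. Ache and Viaclovsky [AV, §8] later repaired a gap in a key step, using their computation of the indicial roots of the gauge-fixed operator. As far as I know, [KS2] with [AV] is the simplest complete treatment in this generality.

### What is new

The contribution of this paper is the proof, which dispenses with the first four ingredients above and replaces the fifth by a short direct argument.

Write the ASD equation as $F(a)=0$, where $a$ is the deviation of the metric from the cylinder. On the neck we superpose $a$ and its reflection $b=\sigma^*a$. The interaction $F(a+b)-F(a)-F(b)$ is bounded by the product of the sizes of $a$ and $b$, and this product is
$$e^{-\delta t}\,e^{-\delta(2l-t)}=e^{-2\delta l}$$
all along the neck. This is the only gluing estimate. The rest is a contraction argument in a space that does not depend on $l$.

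Several devices are borrowed. The cylindrical model and the weights come from [F, KS1]. Seeking a correction in the range of the adjoint operator goes back to Taubes [T]. Compactly supported complements to the range are familiar from [DK, Ch. 7]. Splitting a glued equation into coupled equations on the pieces appears, for holomorphic curves, in Hutchings–Taubes [HT]. Estimating band by band follows [D]. We do not treat the obstructed or Hermitian versions considered in [KS2].

## 2. Standard tools

Let $B_j=N\times[j,j+1]$ for $j=0,1,\dots$. Let $H^k_\delta$ be the Hilbert space of $H^k_{\rm loc}$ sections on $X$ with
$$\|u\|^2=\|u\|^2_{H^k(X^-)}+\sum_{j\geq 0}e^{2\delta j}\|u\|^2_{H^k(B_j)}<\infty .$$
Compactly supported smooth sections are dense in it. Besides linear interior elliptic estimates, we use three general facts.

**(A) Composition** [Ta, Ch. 13]. On a compact four-dimensional domain, $H^3$ is a Banach algebra and embeds in $C^{0,1/2}$. A smooth fibre-preserving map, defined on an open subset of a vector bundle, acts smoothly on the $H^3$ sections with values in that subset. Its derivatives are bounded on any $H^3$-bounded set of sections with values in a fixed compact subset.

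**(B) Fredholm property** [LM]. Let $Q$ be an elliptic operator of order $m$ on $X$. Suppose its coefficients converge exponentially on the ends, with all derivatives, to those of a translation-invariant elliptic operator. Then $Q:H^{k+m}_\delta\to H^k_\delta$ is Fredholm for all $\delta$ outside a discrete subset of $\mathbb R$.

**(C) Regularity** [DN; M, Ch. 6]. A $C^{m,\alpha}$ solution of a smooth nonlinear system of order $m$ is smooth if the linearization at that solution is elliptic. Its higher derivatives satisfy interior bounds depending only on its $C^{m,\alpha}$ norm, the ellipticity constant, and bounds for the derivatives of the system.

Near orbifold points we work in uniformizing charts. This does not affect (B): the singular points lie in $X^-$, where its proof uses only interior estimates and Rellich's lemma.

## 3. Proof of Theorem 1

### Step 1. The equation on $X$

Extend $g_0$ to a smooth metric on all of $X$, and let $E$ be its bundle of self-dual algebraic Weyl tensors. Given a symmetric 2-tensor $a$ with $g_0+a>0$, write $g_0+a=g_0(\theta\,\cdot,\theta\,\cdot)$ with $\theta$ positive and $g_0$-self-adjoint. Then $\theta:(TX,g_0+a)\to(TX,g_0)$ is an oriented bundle isometry, so
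$$F(a):=\theta_*W^+(g_0+a)$$
is a section of $E$. It vanishes exactly when $g_0+a$ is ASD.

At each point, $F(a)$ is a smooth function of the 2-jet of $a$. The second derivatives enter linearly, with coefficients depending only on the value of $a$. On the ends, $F$ commutes with translations and with $\sigma^*$.

Put $a_0=g-g_0$. Then $F(a_0)=0$, and letting $t\to\infty$ gives
$$F(0)=0\quad\text{on the ends.}$$
The operator $D:=F'(a_0)$ is $D_g$ followed by the isometry $\theta_*$, and we identify the two. Let $D^*$ be its formal adjoint with respect to $g$.

The symbol of $D$ at a covector $\xi\ne0$ is surjective. Indeed, identify $\xi^\perp$ with $\Lambda^+$ by $\alpha\mapsto(\xi\wedge\alpha)^+$. The symbol then sends each trace-free $h\in S^2(\xi^\perp)$ to a fixed nonzero multiple of $h\in S^2_0\Lambda^+$. Hence $DD^*$ is uniformly elliptic. By (B), we can fix
$$0<\delta<\min(\varepsilon,\eta)$$
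such that $DD^*:H^7_\delta\to H^3_\delta$ is Fredholm. Note that $a_0\in H^5_\delta$.

**Lemma 3.** *The operator $D:H^5_\delta\to H^3_\delta$ has a bounded right inverse $P$ such that every $Pf$ has the form $D^*\varphi+v$, with $\varphi\in H^7_\delta$ and $v\in C_c^\infty$.*

*Proof.* A continuous functional on $H^3_\delta$ that annihilates $D(C_c^\infty)$ is a distribution $Z$ with $D^*Z=0$. Its $H^{-3}$ norm on $N\times(j-1,j+2)$ is $O(e^{\delta j})$. Since $DD^*Z=0$, interior estimates show that $Z$ is smooth and that all its derivatives are $O(e^{\delta t})$. By (U), $Z=0$. Thus $D(C_c^\infty)$ is dense in $H^3_\delta$.

Its image in the finite-dimensional quotient $H^3_\delta/DD^*H^7_\delta$ is therefore the whole quotient. So there is a finite-dimensional $V\subset C_c^\infty$ for which
$$H^7_\delta\oplus V\to H^3_\delta,\qquad(\varphi,v)\mapsto D(D^*\varphi+v)$$
is onto. A bounded surjection of Hilbert spaces has a bounded right inverse. ∎

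### Step 2. Superposition

We use two smooth cutoffs $X\to[0,1]$.

- On $Y\times[0,\infty)$, let $\chi$ be a fixed function of $t$, equal to $0$ for $t\le\frac12$ and to $1$ for $t\ge1$. Elsewhere put $\chi=0$.
- On $Y\times[0,\infty)$, let $\beta=\beta_0(t-l)$, where $\beta_0$ is fixed, $\beta_0(s)=0$ for $s\ge\frac12$, and $\beta_0(s)+\beta_0(-s)=1$. Elsewhere put $\beta=1$.

For a tensor $u$ on $X$, define its *superposition* on $\Omega$ by
$$Su=u+\chi\,\sigma^*u .$$
This is $\sigma$-invariant on the overlap, so it is a tensor on $X(l)$. Likewise $g_0$, $E$ and $F$ descend to $X(l)$.

Conversely, let $f$ be a tensor on $X(l)$, viewed on $\Omega$. Then $\beta f$ extends by zero to $X$. Since $\beta+\sigma^*\beta=1$ on $Y\times[0,2l]$,
$$S(\beta f)=f. \tag{1}$$

Define
$$R(a)=F(Sa)-SF(a)\ \text{ on }X(l),\qquad \Phi(a)=F(a)+\beta R(a)\ \text{ on }X .$$
By (1),
$$\boxed{F(Sa)=S\,\Phi(a).} \tag{2}$$
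So it suffices to solve $\Phi(a)=0$ on the fixed space $X$. The next lemma says that $\Phi$ is a $C^1$-small perturbation of $F$. From now on, constants $C$ do not depend on $l$ or $j$.

**Lemma 4.** *There is a ball $\mathcal U\subset H^5_\delta$ about $a_0$, independent of $l$, such that for all large $l$ the maps $F,\ \beta R:\mathcal U\to H^3_\delta$ are $C^1$ and satisfy*
$$\|F'(a)-D\|\le C\|a-a_0\|,\qquad \|\beta R(a)\|+\|\beta R'(a)\|\le Ce^{-\delta l}.$$

*Proof.* Write $|\cdot|_j$ for the $H^5(B_j)$ norm of a symmetric 2-tensor, and for the $H^3(B_j)$ norm of a section of $E$. Choose $0<c\le\frac13$ with $g\ge3c\,g_0$. By Sobolev embedding, we can choose $\mathcal U$ so that $g_0+a\ge2c\,g_0$ for $a\in\mathcal U$.

For any fixed $M$, (A) shows that $F'$ is bounded and Lipschitz on the convex set
$$K_j=\{u\in H^5(B_j):\ |u|_j\le M,\ \ g_0+u\ge c\,g_0\}.$$
By translation invariance, the constants do not depend on $j$. Taking $M$ large, we get for $a,\tilde a\in\mathcal U$
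$$|F'(a)\dot a|_j\le C|\dot a|_j,\qquad |(F'(a)-F'(\tilde a))\dot a|_j\le C\,\|a-\tilde a\|\,|\dot a|_j .$$
The same holds on $X^-$. Sum the squares with the weights, and recall that $F(a_0)=0$. This shows that $F:\mathcal U\to H^3_\delta$ is $C^1$ with Lipschitz derivative, which gives the first estimate.

The section $\beta R(a)$ is supported in the finitely many bands $Y\times[j,j+1]$ with $0\le j\le l+1$. We work on these, restricting the norms accordingly. Let $a\in\mathcal U$ and $\|\dot a\|\le1$, and put $b=\sigma^*a$ and $\dot b=\sigma^*\dot a$. Then
$$|a|_j+|\dot a|_j\le Ce^{-\delta j},\qquad |b|_j+|\dot b|_j\le Ce^{-\delta(2l-j)}. \tag{3}$$
In particular $b=O(e^{-\delta l})$ on these bands. So for large $l$, every argument of $F$ or $F'$ below lies in $K_j$, and $\beta R$ is $C^1$ by (A).

For $j\ge1$ we have $\chi=1$. Using $F(0)=0$,
$$R(a)=F(a+b)-F(a)-F(b)=\int_0^1\big(F'(a+sb)-F'(sb)\big)b\,ds,$$
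$$R'(a)\dot a=\big(F'(a+b)-F'(a)\big)\dot a+\big(F'(a+b)-F'(b)\big)\dot b. \tag{4}$$
The Lipschitz bound and (3) give
$$|R(a)|_j+|R'(a)\dot a|_j\le C\big(|a|_j|b|_j+|b|_j|\dot a|_j+|a|_j|\dot b|_j\big)\le Ce^{-2\delta l}.$$

For $j=0$ we have
$$R(a)=\big(F(a+\chi b)-F(a)\big)-\chi\big(F(b)-F(0)\big),$$
$$R'(a)\dot a=\big(F'(a+\chi b)-F'(a)\big)\dot a+F'(a+\chi b)(\chi\dot b)-\chi F'(b)\dot b .$$
Each term is bounded by $C(|b|_0+|\dot b|_0)$, which is again at most $Ce^{-2\delta l}$.

The derivatives of $\beta$ are bounded independently of $l$. Therefore
$$\|\beta R(a)\|^2+\|\beta R'(a)\dot a\|^2\le C\sum_{0\le j\le l+1}e^{2\delta j}e^{-4\delta l}\le Ce^{-2\delta l}.\qquad∎$$

### Step 3. Solving the equation

On a small closed ball $\|f\|\le\rho$ in $H^3_\delta$, define
$$T(f)=f-\Phi(a_0+Pf).$$
Since $DP=1$ and $F(a_0)=0$, Lemma 4 gives
$$\|T(0)\|\le Ce^{-\delta l},\qquad \|T'(f)\|=\big\|\big(D-\Phi'(a_0+Pf)\big)P\big\|\le C(\rho+e^{-\delta l}).$$
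Fix $\rho$ small. For all large $l$ we then have $\|T'\|\le\frac12$ and $\|T(0)\|\le\rho/2$. So $T$ is a contraction of the ball, and its fixed point $f$ satisfies $\|f\|\le2\|T(0)\|$. Put
$$a=a_0+Pf=a_0+D^*\varphi+v .$$
Then $\Phi(a)=0$ and $\|a-a_0\|\le Ce^{-\delta l}$. By (2),
$$g_l:=g_0+Sa$$
is an ASD metric of class $C^2$ on $X(l)$. By (3), it differs from $g$ by $O(e^{-\delta l})$, uniformly on $\Omega$.

### Step 4. Smoothness

We know that $\varphi\in H^7_{\rm loc}\subset C^{4,1/2}_{\rm loc}$, and it suffices to show that $\varphi$ is smooth. The principal symbol of $F'(u)D^*$ depends on $u$ only through its pointwise value. It is therefore uniformly invertible on unit covectors when $u$ is uniformly close to $a_0$. For large $l$, this applies to $u=a$ on $X$ and to $u=Sa$ on $\Omega$. We apply (C) on three open sets that cover $X$.

1. On $Y\times(l+\frac12,\infty)$ we have $\beta=0$. So $\varphi$ solves the elliptic equation $F(a_0+v+D^*\varphi)=0$ and is smooth.

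2. On $X\setminus(Y\times[l-\frac12,\infty))$ the tensor $\chi\sigma^*a$ is smooth, by the first case. The equation $F(Sa)=0$ reads $F(a_0+v+\chi\sigma^*a+D^*\varphi)=0$. This is a smooth elliptic equation for $\varphi$.

3. On the overlap, put $b=\sigma^*a$ and $R=F(a+b)-F(a)-F(b)$. The equation $\Phi(a)=0$ and its pullback by $\sigma$ read
$$F(a)+\beta R=0,\qquad F(b)+(1-\beta)R=0 .$$
This is a fourth-order differential system for the pair $(\varphi,\sigma^*\varphi)$. Without the $R$ terms, its symbol is block diagonal and uniformly invertible. By (4), the $R$ terms change the symbol by $O(|a|+|b|)=O(e^{-\delta l})$. So the system is elliptic for large $l$.

Thus $g_l$ is smooth. This completes the proof of existence.

### Step 5. The two supplementary assertions

Far out on an unglued end, $g_l=g+D^*\varphi$ and $F(a_0+D^*\varphi)=0$. The interior bounds in (C) show that every derivative of $\varphi$ is bounded there. Also $\varphi=O(e^{-\delta t})$. The interpolation inequality $\|\varphi\|_{C^k}^2\le C_k\|\varphi\|_{C^0}\|\varphi\|_{C^{2k}}$ on each band gives $\nabla^k\varphi=O(e^{-\delta t/2})$ for all $k$. So $g_l$ is CE.

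The operator $\Phi'(a)P=1-T'(f)$ is invertible, so $\Phi'(a)$ is onto. By (1), $S:H^3_\delta(X)\to H^3_\delta(X(l))$ is onto. Differentiating (2) gives
$$F'(Sa)\,S=S\,\Phi'(a).$$
Hence $D_{g_l}:H^5_\delta(X(l))\to H^3_\delta(X(l))$ is onto. A solution of $D_{g_l}^*Z=0$ with growth $O(e^{\delta t/2})$ annihilates its range, and so vanishes. Thus $g_l$ satisfies (U). ∎

## 4. Proof of Theorem 2

Let $\overline X=\overline X_1\sqcup\overline X_2$, with a metric $\bar g$ in the given conformal classes. After scaling $\bar g$, take normal coordinates $z$, with $|z|<2$, in a uniformizing chart at each $x_i$. The isotropy group $\Gamma_i$ acts linearly in these coordinates.

On $X=\overline X\setminus\{x_1,x_2\}$, choose a smooth positive function $r$ equal to $|z|$ for $|z|\le1$. Put $g=r^{-2}\bar g$, and put $t=-\log|z|$ on the punctured unit balls. There $g_0=r^{-2}|dz|^2$ is the product metric on $(S^3/\Gamma_i)\times[0,\infty)$. Translation in $t$ is dilation in $z$, so Taylor's theorem gives:

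$(*)$ *If $q$ is a smooth symmetric 2-tensor on the chart with $q(0)=0$, then $r^{-2}q$ and all its derivatives are $O(e^{-t})$ with respect to $g_0$.*

Taking $q=\bar g-|dz|^2$ shows that $(X,g)$ is an ASD CE orbifold. Complementarity gives an orientation-reversing isometry $S^3/\Gamma_1\to S^3/\Gamma_2$, and the resulting $X(l)$ is the connected sum. By Theorem 1, it remains only to verify (U). We do so with $\varepsilon=\frac12$.

Let $f$ be a smooth self-dual Weyl-type tensor with compact support in $X$. Since $H^2_{c_i}=0$, there is a smooth $q$ on $\overline X$ with $D_{\bar g}q=f$.

We may assume that $q(x_i)=0$. Indeed, for every vector field $\xi$,
$$D_{\bar g}(\mathcal L_\xi\bar g)=\mathcal L_\xi W^+(\bar g)=0 .$$
Choose $\xi$ equal near each $x_i$ to the $\Gamma_i$-invariant linear field $\frac12\sum q_{\mu\nu}(0)z^\mu\partial_\nu$. Then $\mathcal L_\xi\bar g$ agrees with $q$ at $x_i$, and we replace $q$ by $q-\mathcal L_\xi\bar g$.

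Now put $h=r^{-2}q$. Conformal invariance gives $D_gh=f$, and by $(*)$, $h$ and all its derivatives are $O(e^{-t})$. Let $Z$ be as in (U), with $\varepsilon=\frac12$. Integration by parts produces boundary terms of size $O(e^{-t/2})$, so
$$\int_X\langle Z,f\rangle=\int_X\langle Z,D_gh\rangle=\int_X\langle D_g^*Z,h\rangle=0 .$$
Since $f$ was arbitrary, $Z=0$. ∎
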